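\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HS}{\mathfrak{S}^2}
\newcommand{\interior}{\operatorname{int}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Optimal norms in orthonormal Strichartz estimates]{Optimal coefficient norms in orthonormal Strichartz estimates for the Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Orthonormal Strichartz estimates, Lorentz spaces, Kakeya sets}
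\subjclass[2020]{Primary 35Q41; Secondary 35B45, 42B37.}

\begin{document}

\begin{abstract}
We determine, up to constants, the supremum of the $L^p_tL^q_x$ norm of $\sum_j\nu_j|e^{it\Delta}f_j|^2$ over orthonormal systems in $\dot H^s(\R^d)$. We do so for each nonnegative sequence $\nu$, in every dimension, and for all admissible exponents. When $d=1$ and $q=\infty$, the answer lies outside the Lorentz scale, and for $N$ unit coefficients it is $(N\log 2N)^{1/p}$. In all other cases it is a Lorentz norm, which we identify.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Write $U(t)=e^{it\Delta}$. We call $p,q\in[1,\infty]$ and $s\in[0,d/2)$ \textit{admissible} if
\[
\frac2p+\frac dq=d-2s,\qquad (p,q)\ne(1,\infty).
\]
For such exponents, a single solution obeys the \textit{Strichartz estimate}
\begin{equation}\label{eq:single}
\||U(t)f|^2\|_{L^p_t(\R;L^q_x(\R^d))}\lesssim\|f\|_{\dot H^s}^2;
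\end{equation}
see \cite{KT,GLNY}. Frank, Lewin, Lieb, and Seiringer \cite{FLLS} discovered that an orthonormal family of solutions does better than \eqref{eq:single} and the triangle inequality predict. The gain is measured by
\[
\Lambda(\nu):=\sup\bigg\{\Big\|\sum_{j\ge1}\nu_j|U(t)f_j|^2\Big\|_{L^p_tL^q_x}:(f_j)_j\text{ is orthonormal in }\dot H^s(\R^d)\bigg\}.
\]
Throughout, $\nu_1\ge\nu_2\ge\dots\ge0$. Estimates for complex coefficients follow by taking absolute values and rearranging.

An \textit{orthonormal Strichartz estimate} is an upper bound for $\Lambda(\nu)$. Recently, Gong, Hadama, and Toyoshima \cite{GHT} completed the list of exponents $r$ for which $\Lambda(\nu)\lesssim\|\nu\|_{\ell^r}$. Where the critical $r$ is not attained, they also completed the list of Lorentz norms that can take its place.

These lists do not determine the size of $\Lambda(\nu)$. For example, let $d=1$ and $(p,q)=(2,\infty)$. Then every $r<2$ is allowed \cite[Theorem 1.2]{GHT}, while even the $\ell^{2,1}$ bound is false \cite{BHLNS}. So there is no best estimate in the Lorentz scale. Also, where the critical $\ell^r$ bound holds, a smaller norm might still suffice. This leads to the following question.

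\begin{question}\label{question}
Fix $d$ and admissible $p,q,s$. What is $\Lambda(\nu)$, up to constants independent of $\nu$?
\end{question}

We answer Question \ref{question} for all admissible exponents.

\subsection{Main results}
As in \cite{BHLNS,GHT}, we locate exponents in the $(1/q,1/p)$-plane by means of
\[
O=(0,0),\quad A=\Big(\frac{d-1}{d+1},\frac d{d+1}\Big),\quad B=(1,0),
\]
and, when $d\ge2$, $C=(0,1)$ and $D=(\frac{d-2}d,1)$. Define $\alpha=\alpha(p,q)$ by
\[
\frac1\alpha=\frac1{dp}+\frac1q.
\]

We begin with $d=1$ and $q=\infty$. Group the integers $k\ge0$ into the blocks
\[
\mathcal K_l:=\{k:2^l\le k+1<2^{l+1}\},\qquad l\ge0,
\]
and set
\begin{equation}\label{eq:X}
\|\nu\|_{X_p}:=\sum_{l\ge0}2^{l/p}\bigg(\sum_{k\in\mathcal K_l}\big(2^{k/p}\nu_{2^k}\big)^{p'}\bigg)^{1/p'}.
\end{equation}
For $p=2$, this is a sequence analogue of Fiorenza's small Lebesgue norm \cite{Fiorenza}.

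\begin{theorem}[On {$(O,A]$} when $d=1$]\label{thm:d=1}
Let $d=1$, $2\le p<\infty$, $q=\infty$, and $s=1/2-1/p$. Then, for every $\nu$,
\[
\Lambda(\nu)\sim\|\nu\|_{X_p}.
\]
\end{theorem}

Since $\|\nu\|_{X_p}\lesssim\|\nu\|_{\ell^r}$ for every $r<p$, this contains \cite[Theorem 1.2]{GHT} and the one-dimensional Schr\"odinger estimates of \cite[Theorem 2.1]{BKS}. For $N$ unit coefficients, those results give $O(N^{1/p+\varepsilon})$. We obtain the exact order.

\begin{corollary}\label{cor}
Let $d,p,q,s$ be as in Theorem \ref{thm:d=1}.
\begin{enumerate}[$(i)$]
\item For every $N\ge1$, with the supremum over orthonormal systems in $\dot H^s(\R)$,
\[
\sup\Big\|\sum_{j=1}^N|U(t)f_j|^2\Big\|_{L^p_tL^\infty_x}\sim(N\log 2N)^{1/p}.
\]
\item Let $p=2$. The estimate
\[
\Lambda(\nu)^2\lesssim\sum_j\nu_j^2\,\log(2j)\,\big(\log\log(10j)\big)^\kappa
\]
holds for all $\nu$ if and only if $\kappa>1$.
\end{enumerate}
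\end{corollary}

Next, consider the region where $p,q<\infty$ and $\alpha<p$. There $\ell^\alpha$ is known to be the best Lebesgue space \cite{FLLS,FS,BHLNS}. Since $\min(p,q)>\alpha$, the next theorem shows that the optimal space is strictly larger.

\begin{theorem}[In $\interior OAB\cup(A,B)$ when $d\ge1$]\label{thm:OAB}
Let $p,q,s$ be admissible, with $p,q<\infty$ and $\alpha<p$. Then, for every $\nu$,
\[
\Lambda(\nu)\sim\|\nu\|_{\ell^{\alpha,\min(p,q)}}.
\]
\end{theorem}

For all other exponents, the known upper bounds are sharp for each individual sequence.

\begin{theorem}[The other exponents]\label{thm:rest}
Let $p,q,s$ be admissible. For every $\nu$, the following hold.
\begin{enumerate}[$(i)$]
\item On $(O,B]$, that is, when $p=\infty$, we have $\Lambda(\nu)\sim\|\nu\|_{\ell^{q,1}}$.
\item On $(O,A]\cup(O,C)$ with $d\ge2$, we have $\Lambda(\nu)\sim\|\nu\|_{\ell^{p,1}}$.
\item If $d\ge2$, $q<\infty$, and $\alpha>p$, we have $\Lambda(\nu)\sim\|\nu\|_{\ell^p}$.
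\end{enumerate}
\end{theorem}

Every admissible triple falls under exactly one of Theorems \ref{thm:d=1}, \ref{thm:OAB}, and \ref{thm:rest}.

\subsection{Review of known results}\label{subsec:history}
We now say which parts of these theorems come from earlier work.

\subsubsection{On $(O,A]$ when $d=1$}
At $A$, Bez, Lee, and Nakamura \cite{BLN} obtained an $L^{2,\infty}_tL^\infty_x$ bound by $\|\nu\|_{\ell^r}$ for $r<2$, and the strong bound for $r\le4/3$. The strong bound for all $r<2$ is due to \cite{GHT}. On $(O,A)$, the range $r<p$ is due to Bez, Kinoshita, and Shiraki \cite{BKS}. The link with Kakeya sets was found by Bez, Hong, Lee, Nakamura, and Sawano \cite{BHLNS}, who used it to disprove the $\ell^{2,1}$ bound at $A$. Our proof of Theorem \ref{thm:d=1} does not rely on these results.

\subsubsection{In $\interior OAB\cup(A,B)$}
We use the following theorem of Frank and Sabin \cite{FS}, which extends \cite{FLLS}:
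\begin{equation}\label{eq:FS}
\Lambda(\nu)\lesssim\|\nu\|_{\ell^\alpha}\qquad\text{if }s=0\text{ and }1\le q<\frac{d+1}{d-1}.
\end{equation}
In this range $\alpha=2q/(q+1)$. The $\ell^\alpha$ bound in $\interior OAB$ was proved in \cite{BHLNS}. For $p\le q$, the upper bound in Theorem \ref{thm:OAB} comes from the real interpolation argument already used there, and we do not claim it as new. Our contributions are the case $q<p$ and the lower bound.

\subsubsection{The other exponents}\label{subsubsec:known}
All upper bounds in Theorem \ref{thm:rest} are quoted.
\begin{itemize}
\item The bound in $(i)$ follows from Lieb's inequality \cite{Lieb}.
\item The bound in $(ii)$ is \cite[Corollary 1.8]{HT} at $A$, and \cite[Theorems 1.4 and 1.5]{GHT} on $(O,A)$ and $(O,C)$.
\item The bound in $(iii)$ on $(A,D)$ is due to \cite{HT} for $d\ge3$ and to \cite[Theorem 1.3]{GHT} for $d=2$. In $\interior OADC$, it is due to Feng, Lee, and Lee \cite{FLL} for $d\ge3$ and to Gong \cite{Gong} for $d=2$. When $p=1$, it follows from \eqref{eq:single}.
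\end{itemize}
Counterexamples showing that these exponents cannot be raised appear in \cite{FLLS,FS2,BHLNS,Gong}. Our lower bounds adapt examples of the same kind to an arbitrary sequence.

\subsection{Organization of this article}
Section \ref{sec:pre} contains one lemma for the upper bounds and two for the lower bounds. Theorem \ref{thm:d=1} and Corollary \ref{cor} are proved in Section \ref{sec:d=1}, Theorem \ref{thm:OAB} in Section \ref{sec:OAB}, and Theorem \ref{thm:rest} in Section \ref{sec:rest}. Each of these three sections opens with the idea of its proof.

\section{Preliminaries}\label{sec:pre}

\subsection{Basic notation and reductions}\label{subsec:notation}
Implicit constants may depend on $d,p,q$, but not on $\nu$ or on the orthonormal system. We use the unitary Fourier transform, so that $U(t)$ has symbol $e^{-it|\xi|^2}$. The Hilbert--Schmidt class is denoted by $\HS$. For $1\le a,r<\infty$, the monotonicity of $\nu$ gives
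\begin{equation}\label{eq:Lorentz}
\|\nu\|_{\ell^{a,r}}:=\Big(\sum_{j\ge1}\frac1j(j^{1/a}\nu_j)^r\Big)^{1/r}\sim\big\|2^{k/a}\nu_{2^k}\big\|_{\ell^r(k\ge0)}.
\end{equation}

By monotone convergence, we may assume that $\nu_j=0$ for $j\ge2^{K+1}$, for some $K$. In the upper bounds, only finitely many $f_j$ then matter. By \eqref{eq:single} and the Gram--Schmidt process, we may also assume that their Fourier transforms have compact support in $\R^d\setminus\{0\}$. We put $I_k:=\{2^k,\dots,2^{k+1}-1\}$ and use
\begin{equation}\label{eq:dyadic}
\sum_j\nu_j|U(t)f_j|^2\le\sum_{k=0}^K\nu_{2^k}\rho_k,\qquad\rho_k:=\sum_{j\in I_k}|U(t)f_j|^2.
\end{equation}

\subsection{Removing the regularity}
The next lemma is a Hedberg-type inequality, and a variant of the interpolation with $O$ in \cite[Lemmas 2.2 and 5.3]{GHT}. It has an average of contractions in place of a maximal function. This lets us sum over $k$ inside $L^\infty_x$.

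\begin{lemma}\label{lem:pointwise}
Let $0\le s<d/2$ and $\vartheta=1-2s/d$. Let $(f_j)_j$ be as above, so that $g_j:=|D|^sf_j$ is orthonormal in $L^2$. There is a finite family of contractions $Q$ on $L^2$ such that, with $\E$ denoting the average over this family,
\[
\rho_k(t,x)\lesssim\sigma_k(t,x)^\vartheta,\qquad\text{where}\quad\sigma_k:=\E\sum_{j\in I_k}|U(t)Qg_j|^2,
\]
for all $k\le K$ and all $(t,x)$.
\end{lemma}

\begin{proof}
If $s=0$, take $Q$ to be the identity. Suppose $s>0$, and let $Q_m$ be the Fourier multiplier with symbol $2^{ms}|\xi|^{-s}\one_{\{2^m\le|\xi|<2^{m+1}\}}$. Then $f_j=\sum_m2^{-ms}Q_mg_j$, where $m$ runs over a fixed finite set. Our family consists of the operators $Q=\sum_m\pm Q_m$, with all choices of signs. These are contractions, and
\[
\sigma_k=\sum_m\sum_{j\in I_k}|U(t)Q_mg_j|^2.
\]
The functional $g\mapsto U(t)Q_mg(x)$ has norm $O(2^{md/2})$ on $L^2$. Hence Bessel's inequality gives $\sum_j|U(t)Q_mg_j(x)|^2\lesssim2^{md}$. By the triangle inequality in $\ell^2(I_k)$,
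\[
\rho_k^{1/2}\lesssim\sum_{m\in\Z}2^{-ms}\min\big(2^{md/2},\sigma_k^{1/2}\big)\lesssim\sigma_k^{1/2-s/d}.\qedhere
\]
\end{proof}

\subsection{Subspaces and wave packets}
All subspaces $G\subset\dot H^s$ used below are finite dimensional and consist of functions with compact Fourier support. For such $G$, put
\[
\rho[G](t,x):=\sum_j|U(t)\varphi_j(x)|^2,
\]
where $(\varphi_j)_j$ is an orthonormal basis of $G$. This function is continuous and does not depend on the basis. It is additive over orthogonal sums, and hence increases with $G$.

\begin{lemma}\label{lem:assemble}
Let $H_0,\dots,H_K$ be mutually orthogonal subspaces with $\dim H_k\le C_02^k$. Then
\[
\Big\|\sum_{k=0}^K\nu_{2^k}\rho[H_k]\Big\|_{L^p_tL^q_x}\le\lceil2C_0\rceil\Lambda(\nu).
\]
\end{lemma}

\begin{proof}
The index sets $I_k'=\{j:2^{k-1}<j\le2^k\}$ are disjoint, $\#I_k'\ge2^{k-1}$, and $\nu_j\ge\nu_{2^k}$ on $I_k'$. Split an orthonormal basis of each $H_k$ into $\lceil2C_0\rceil$ groups of at most $\#I_k'$ elements. For fixed $i$, label the $i$-th group of $H_k$ by elements of $I_k'$, for every $k$, and extend the result to an orthonormal system $(f_j)_{j\ge1}$. This shows that the $i$-th groups together contribute at most $\Lambda(\nu)$. Now sum over $i$.
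\end{proof}

Let $\omega\subset\R^d$ be a cube with center $\eta$ and side $h$. An \textit{$\omega$-tube} is a set of the form
\begin{equation}\label{eq:tube}
\Big\{(t,x):|t-t_0|\le\frac1{dh^2},\quad|x-x_0-2(t-t_0)\eta|\le\frac1{dh}\Big\}.
\end{equation}
In the coordinates $(t,x-2t\eta)$, it is a straight cylinder of height $\sim h^{-2}$ and radius $\sim h^{-1}$.

\begin{lemma}\label{lem:packets}
Let a cube $\Omega\subset\{|\xi|\le R\}$ be divided into $n$ congruent cubes $\omega$. Suppose that, for each $\omega$, the set $E\subset\R\times\R^d$ can be covered by at most $M$ $\omega$-tubes. Then there is a subspace $G$, with Fourier support in $\overline\Omega$, such that
\[
\dim G\le nM,\qquad\rho[G]\gtrsim R^{-2s}|\Omega|\quad\text{on }E.
\]
\end{lemma}

\begin{proof}
To the tube \eqref{eq:tube}, attach the function $\varphi$ with $\widehat\varphi(\xi)=\one_\omega(\xi)e^{-i(x_0\cdot\xi-t_0|\xi|^2)}$. With $y=x-x_0-2(t-t_0)\eta$, we have
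\[
|U(t)\varphi(x)|=(2\pi)^{-d/2}\Big|\int_{\omega-\eta}e^{i(y\cdot\zeta-(t-t_0)|\zeta|^2)}d\zeta\Big|.
\]
On the tube, the phase has modulus at most $3/4$, so $|U(t)\varphi(x)|\gtrsim h^d$. Also, $\|\varphi\|_{\dot H^s}^2\le R^{2s}h^d$. Thus $\rho[\operatorname{span}\varphi]\gtrsim R^{-2s}h^d$ on the tube.

Let $G_\omega$ be the span of the functions attached to the $\omega$-tubes that cover $E$. These functions need not be orthogonal. Nevertheless, $\dim G_\omega\le M$, and monotonicity gives $\rho[G_\omega]\gtrsim R^{-2s}h^d$ on $E$. The spaces $G_\omega$ have essentially disjoint Fourier supports, so they are mutually orthogonal. Take $G=\bigoplus_\omega G_\omega$.
\end{proof}

In Sections \ref{sec:OAB} and \ref{sec:rest}, we apply this lemma to the following cubes. Given $\kappa>0$, let
\begin{equation}\label{eq:cubes}
R_k:=2^{k/\kappa},\qquad\Omega_k:=(R_0+\dots+R_{k-1},0,\dots,0)+[0,R_k)^d\qquad(k\ge0).
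\end{equation}
They are disjoint, and $|\xi|\lesssim_\kappa R_k$ on $\Omega_k$. Hence, for sets $E_k$, Lemma \ref{lem:packets} produces mutually orthogonal subspaces $H_k$ with
\begin{equation}\label{eq:height}
\rho[H_k]\gtrsim R_k^{d-2s}\one_{E_k}.
\end{equation}
By the \textit{unit subdivision} of $\Omega_k$, we mean its division into $\lceil R_k\rceil^d$ congruent cubes. Their side lies in $[1/2,1]$.

\section{On \texorpdfstring{$(O,A]$}{(O,A]} when \texorpdfstring{$d=1$}{d=1}}\label{sec:d=1}
Here $d=1$, $q=\infty$, $2\le p<\infty$, and $1-2s=2/p$. We write
\[
b_k:=2^{k/p}\nu_{2^k},\qquad\beta_l:=\Big(\sum_{k\in\mathcal K_l}b_k^{p'}\Big)^{1/p'},\qquad a_k:=(b_k/\beta_l)^{p'}\quad(k\in\mathcal K_l),
\]
with $a_k=0$ if $\beta_l=0$. Thus $\|\nu\|_{X_p}=\sum_l2^{l/p}\beta_l$ and $\sum_{k\in\mathcal K_l}a_k\le1$.

\subsection{Idea of the proof}
For the upper bound, we first treat $N$ functions at $A$. As in \cite{HT,GHT}, we split the dual operator into a near part and a far part. However, we measure nearness by the mass of the dual weight, using the partition of Christ and Kiselev \cite{CK}. Each generation of this partition adds $O(1)$ to the squared Hilbert--Schmidt norm, much as each dyadic angle does in C\'ordoba's Kakeya estimate \cite{Cordoba}. After $\log_2N$ generations, the remaining part has operator norm $O(N^{-1/2})$.

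For the lower bound, we construct a single curve along which many orthogonal subspaces all have large density. It is a variable-step version of the digit construction of Kakeya sets used by Keich \cite{Keich}. Equal steps already give Corollary \ref{cor} $(i)$. The freedom to vary them lets us match an arbitrary $\nu$.

\subsection{A finite-rank estimate}

\begin{proposition}\label{prop:rank}
Let $\mathcal H$ be a separable Hilbert space. Let $t\mapsto e_t\in\mathcal H$ be bounded and measurable on $\R$, with
\[
|\langle e_t,e_\tau\rangle|\le|t-\tau|^{-1/2}.
\]
Then, for every orthonormal system $g_1,\dots,g_N$, every contraction $Q$ on $\mathcal H$, and all $c_j\ge0$,
\[
\Big\|\sum_{j=1}^Nc_j|\langle Qg_j,e_t\rangle|^2\Big\|_{L^2_t}\le C(\log 2N)^{1/2}\|c\|_{\ell^2},
\]
where $C$ is an absolute constant.
\end{proposition}

\begin{proof}
We test against a bounded, compactly supported $v\ge0$ with $\|v\|_{L^2}=1$. Define $S:\mathcal H\to L^2(\R)$ by $Sg(t)=v(t)^{1/2}\langle g,e_t\rangle$. The kernel of $T=SS^*$ satisfies
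\begin{equation}\label{eq:kernel}
|T(t,\tau)|^2\le\frac{v(t)v(\tau)}{|t-\tau|}.
\end{equation}
Let $\Pi$ be the orthogonal projection onto the span of $SQg_1,\dots,SQg_N$. Then
\begin{equation}\label{eq:test}
\begin{aligned}
\int v(t)\sum_jc_j|\langle Qg_j,e_t\rangle|^2dt&=\sum_jc_j\langle Q^*S^*\Pi SQg_j,g_j\rangle\\
&\le\|c\|_{\ell^2}\|S^*\Pi S\|_{\HS}=\|c\|_{\ell^2}\|\Pi T\Pi\|_{\HS}.
\end{aligned}
\end{equation}

Let $\mathcal D_0=\{\R\}$. To obtain $\mathcal D_m$, cut each interval of $\mathcal D_{m-1}$ into two intervals of equal $v^2dt$-measure, which we call siblings. Thus $\|v\|_{L^2(I)}=2^{-m/2}$ for $I\in\mathcal D_m$. With $n=\lceil\log_2N\rceil$, define
\[
\mathscr N:=\sum_{I\in\mathcal D_n}\one_IT\one_I,\qquad\mathscr F:=T-\mathscr N.
\]

\textit{Near part.} For $I\in\mathcal D_n$, the bound \eqref{eq:kernel} and the Hardy--Littlewood--Sobolev and H\"older inequalities give
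\[
|\langle\one_IT\one_Iu_1,u_2\rangle|\lesssim\|v^{1/2}u_1\|_{L^{4/3}(I)}\|v^{1/2}u_2\|_{L^{4/3}(I)}\le\|v\|_{L^2(I)}\|u_1\|_{L^2}\|u_2\|_{L^2}.
\]
Since $\mathscr N$ is block diagonal, $\|\mathscr N\|_{L^2\to L^2}\lesssim2^{-n/2}\le N^{-1/2}$.

\textit{Far part.} Suppose that $t$ and $\tau$ lie in different intervals of $\mathcal D_n$. Then $(t,\tau)\in I\times J$ for exactly one ordered pair of siblings $I,J\in\mathcal D_m$ with $1\le m\le n$. Siblings lie on opposite sides of their common endpoint, so Hilbert's inequality gives
\[
\int_I\int_J\frac{v(t)v(\tau)}{|t-\tau|}d\tau dt\le\pi\|v\|_{L^2(I)}\|v\|_{L^2(J)}=\pi2^{-m}.
\]
There are $2^m$ ordered pairs of siblings in $\mathcal D_m$. Hence $\|\mathscr F\|_{\HS}^2\le\pi n$.

Since $\Pi$ has rank at most $N$,
\[
\|\Pi T\Pi\|_{\HS}\le N^{1/2}\|\mathscr N\|_{L^2\to L^2}+\|\mathscr F\|_{\HS}\lesssim(\log2N)^{1/2}.
\]
Inserting this into \eqref{eq:test} proves the proposition.
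\end{proof}

For $\delta>0$ and a measurable function $x(t)$, define $e_t\in L^2(\R)$ by
\[
\langle g,e_t\rangle=(e^{(\delta+it)\Delta}g)(x(t)).
\]
The formula for the heat kernel gives $|\langle e_t,e_\tau\rangle|\le(4\pi|2\delta+i(t-\tau)|)^{-1/2}$. So Proposition \ref{prop:rank} applies, uniformly in $\delta$ and $x(\cdot)$. The supremum in $x$ of a continuous function is an increasing limit of maxima over finite sets, and each such maximum is attained along a measurable $x(t)$. We may therefore take the supremum in $x$, and then let $\delta\to0$ by Fatou's lemma. This gives
\begin{equation}\label{eq:rank}
\Big\|\sum_{j=1}^Nc_j|U(t)Qg_j|^2\Big\|_{L^2_tL^\infty_x}\lesssim(\log2N)^{1/2}\|c\|_{\ell^2}
\end{equation}
for all orthonormal $(g_j)_j$ and all contractions $Q$ on $L^2(\R)$.

\subsection{The upper bound in Theorem \ref{thm:d=1}}
Apply Lemma \ref{lem:pointwise}, in which $\vartheta=2/p$. Fix $l$. The sums in $k$ below run over $k\in\mathcal K_l$ with $k\le K$. Since $\nu_{2^k}=\beta_la_k^{1/p'}2^{-k/p}$, H\"older's inequality gives the pointwise bound
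\[
\sum_k\nu_{2^k}\rho_k\lesssim\beta_l\sum_ka_k^{1-2/p}\big(a_k^{1/2}2^{-k/2}\sigma_k\big)^{2/p}\le\beta_l\Big(\sum_ka_k^{1/2}2^{-k/2}\sigma_k\Big)^{2/p}.
\]
The last sum equals $\E\sum_jc_j|U(t)Qg_j|^2$, where $c_j=a_k^{1/2}2^{-k/2}$ for $j\in I_k$. There are fewer than $2^{2^{l+1}}$ such indices $j$, and $\|c\|_{\ell^2}^2=\sum_ka_k\le1$. By \eqref{eq:rank}, this sum has $L^2_tL^\infty_x$ norm $O(2^{l/2})$. Therefore
\[
\Big\|\sum_k\nu_{2^k}\rho_k\Big\|_{L^p_tL^\infty_x}\lesssim2^{l/p}\beta_l.
\]
Summing over $l$ and using \eqref{eq:dyadic}, we obtain $\Lambda(\nu)\lesssim\|\nu\|_{X_p}$.

\subsection{A Kakeya-type curve}

\begin{proposition}\label{prop:curve}
Let $\theta>1$ and $c_0>0$. Suppose that $L_1\le\dots\le L_n$ and $L_i\ge c_0\theta^i$ for all $i$. Put $\xi_i=L_1+\dots+L_i$. Then there are a function $\gamma:[0,1)\to\R$ and mutually orthogonal subspaces $G_1,\dots,G_n\subset\dot H^s(\R)$ such that
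\[
\dim G_i\lesssim_{\theta,c_0}L_i^2,\qquad\rho[G_i](t,\gamma(t))\gtrsim L_i\xi_i^{-2s}\quad\text{for all }t\in[0,1).
\]
\end{proposition}

\begin{proof}
With $\{\cdot\}$ denoting the fractional part, define
\[
\gamma(t):=2\sum_{r=1}^n\theta^{-r}\{\theta^rL_rt\}.
\]
Fix $i$, and write $L=L_i$ and $w=\theta^{-i}$. Then $L/w\ge wL\ge c_0$. Constants in this proof may depend on $\theta$ and $c_0$.

Cut $[0,1)$ at all jumps of the first $i$ terms of $\gamma$. This produces at most
\[
1+\sum_{r\le i}\theta^rL_r\lesssim L/w
\]
intervals $J=[t_J,t_J')$, each of length at most $w/L$. On each $J$, the first $i$ terms add up to an affine function of slope $2\xi_i$. The sum of the other terms takes values in $[0,2w/(\theta-1)]$.

Let $\Omega=[\xi_i-L,\xi_i)$. For $\eta\in\Omega$ and $t\in J$, it follows that
\begin{equation}\label{eq:flat}
|\gamma(t)-\gamma(t_J)-2(t-t_J)\eta|\le\frac{2w}{\theta-1}+2L|J|\lesssim w.
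\end{equation}
Divide $\Omega$ into $\lceil\sqrt{wL}\rceil\sim\sqrt{wL}$ intervals $\omega$ of equal length $h\sim\sqrt{L/w}$. Then $|J|\lesssim h^{-2}$. By \eqref{eq:flat}, for each $\omega$, the graph of $\gamma$ over $J$ is covered by $O(1+wh)=O(\sqrt{wL})$ $\omega$-tubes.

Now apply Lemma \ref{lem:packets}, with $R=\xi_i$ and with $E$ the whole graph of $\gamma$. We obtain a subspace $G_i$ with $\rho[G_i]\gtrsim L\xi_i^{-2s}$ on $E$ and
\[
\dim G_i\lesssim\sqrt{wL}\cdot\frac Lw\cdot\sqrt{wL}=L^2.
\]
The intervals $\Omega$ for different $i$ are disjoint, so the $G_i$ are mutually orthogonal.
\end{proof}

\subsection{The lower bound in Theorem \ref{thm:d=1}}
For $k\in\mathcal K_l$, put $\mu_k=2^la_k$. Since $a_k^{1/p}b_k=\beta_la_k$, we have
\begin{equation}\label{eq:mu}
\sum_{k=0}^K\mu_k^{1/p}b_k=\|\nu\|_{X_p},\qquad\sum_{r\le k}\mu_r\le2(k+1)\quad(k\ge0).
\end{equation}
We replace $\mu_k$ by the slowly varying majorant
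\[
m_k:=1+\sum_{r\ge0}2^{-|k-r|/2}\mu_r.
\]
It satisfies $m_k\ge\max(1,\mu_k)$ and $2^{-1/2}\le m_{k+1}/m_k\le2^{1/2}$. By \eqref{eq:mu}, there is an absolute constant $C_1$ with
\begin{equation}\label{eq:budget}
\sum_{r\le k}m_r\le k+1+2\sum_{u\in\Z}2^{-|u|/2}(k+|u|+1)\le C_1(k+1).
\end{equation}

Set $\lambda_k=(2^k/m_k)^{1/2}$. When $k$ increases by one, both $\lambda_k$ and $m_k\lambda_k=(2^km_k)^{1/2}$ are multiplied by at least $2^{1/4}$. Let $L_1\le\dots\le L_n$ be the list in which $\lambda_k$ is repeated $\lceil m_k\rceil\le2m_k$ times, for $k=0,\dots,K$.

Suppose that $L_i=\lambda_k$. By \eqref{eq:budget}, we have $i\le2C_1(k+1)$ and $\lambda_0\ge C_1^{-1/2}$. Hence
\[
L_i\ge C_1^{-1/2}2^{k/4}\gtrsim2^{i/(8C_1)},\qquad\xi_i\le2\sum_{r\le k}m_r\lambda_r\lesssim(2^km_k)^{1/2}.
\]
So Proposition \ref{prop:curve} applies with absolute constants $\theta$ and $c_0$. Let $H_k$ be the sum of those $G_i$ for which $L_i=\lambda_k$. Then $\dim H_k\lesssim m_k\lambda_k^2=2^k$, and
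\[
\rho[H_k](t,\gamma(t))\gtrsim m_k\lambda_k(2^km_k)^{-s}=(2^km_k)^{1/p}.
\]
Since the densities are continuous, we conclude that, for every $t\in[0,1)$,
\begin{equation}\label{eq:everyt}
\Big\|\sum_{k=0}^K\nu_{2^k}\rho[H_k](t,\cdot)\Big\|_{L^\infty_x}\gtrsim\sum_{k=0}^Km_k^{1/p}b_k\ge\|\nu\|_{X_p}.
\end{equation}
Lemma \ref{lem:assemble} gives $\Lambda(\nu)\gtrsim\|\nu\|_{X_p}$. This finishes the proof of Theorem \ref{thm:d=1}.

\begin{remark}
The bound \eqref{eq:everyt} holds at every time in $[0,1)$. Hence Theorem \ref{thm:d=1} remains true with $L^{p,\infty}_t$ in place of $L^p_t$. In particular, the weak-type estimate studied in \cite{BLN} admits exactly the same sequences as the strong one.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor}]
$(i)$ Here $b_k=2^{k/p}$ for $k\le K=\lfloor\log_2N\rfloor$, and $b_k=0$ otherwise. Thus
\[
(K+1)^{1/p}b_K\lesssim\|\nu\|_{X_p}\le(K+1)^{1/p}\sum_kb_k,
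\]
and both sides are comparable to $(N\log2N)^{1/p}$.

$(ii)$ By the monotonicity of $\nu$, the weighted sum is comparable to $\sum_l(l+1)^\kappa2^l\beta_l^2$. If $\kappa>1$, this controls $(\sum_l2^{l/2}\beta_l)^2$ by the Cauchy--Schwarz inequality. If $\kappa\le1$, let $\nu$ be constant on each $I_k$, with
\[
b_k=\frac1{(k+2)\log(k+2)\log\log(k+16)}.
\]
Then $2^{l/2}\beta_l\sim1/(l\log l)$ for $l\ge2$. The weighted sum is finite, whereas $\|\nu\|_{X_2}=\infty$.
\end{proof}

\section{In \texorpdfstring{$\interior OAB\cup(A,B)$}{int OAB and (A,B)} when \texorpdfstring{$d\ge1$}{d>=1}}\label{sec:OAB}
We now prove Theorem \ref{thm:OAB}. The condition $\alpha<p$ means that $d/q>(d-1)/p$. Together with admissibility and $p<\infty$, it implies $p,q>1$. In this section, $b_k:=2^{k/\alpha}\nu_{2^k}$.

\subsection{Idea of the proof}
Each dyadic block of coefficients contributes at most $O(b_k)$. We can separate extremal examples for different blocks in time, which gives $\|b\|_{\ell^p}$, or in space, which gives $\|b\|_{\ell^q}$. Real interpolation along a line of constant $s$ shows that no arrangement gives more. When $q<p$, we interpolate at each fixed time and integrate afterwards.

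\subsection{The upper bound}
We first show that, for all exponents in Theorem \ref{thm:OAB},
\begin{equation}\label{eq:restricted}
\|\rho_k\|_{L^p_tL^q_x}\lesssim2^{k/\alpha}.
\end{equation}
Let $\vartheta=1-2s/d$. The pair $(\vartheta p,\vartheta q)$ is admissible with regularity zero and has the same ratio as $(p,q)$. Hence it lies on $(A,B)$, and $\alpha(\vartheta p,\vartheta q)=\vartheta\alpha$. For each contraction $Q$, the positive operator $\sum_{j\in I_k}|Qg_j\rangle\langle Qg_j|$ has norm at most $1$ and rank at most $2^k$. We diagonalize it, apply \eqref{eq:FS}, and average over $Q$. This gives
\[
\|\sigma_k\|_{L^{\vartheta p}_tL^{\vartheta q}_x}\lesssim2^{k/(\vartheta\alpha)},
\]
and \eqref{eq:restricted} follows from Lemma \ref{lem:pointwise}.

For small $\varepsilon>0$, define
\[
\frac1{p_\pm}=\frac1p\mp d\varepsilon,\qquad\frac1{q_\pm}=\frac1q\pm2\varepsilon.
\]
Both pairs satisfy the hypotheses of Theorem \ref{thm:OAB} with the same $s$, and $1/\alpha(p_\pm,q_\pm)=1/\alpha\pm\varepsilon$. Thus $u_k:=\nu_{2^k}\rho_k$ satisfies
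\begin{equation}\label{eq:pm}
2^{\mp\varepsilon k}\|u_k\|_{L^{p_\pm}_tL^{q_\pm}_x}\lesssim b_k.
\end{equation}
For a Banach couple $(Y_+,Y_-)$ and $1\le r<\infty$, we have
\begin{equation}\label{eq:J}
\Big\|\sum_ku_k\Big\|_{(Y_+,Y_-)_{1/2,r}}\lesssim\big\|2^{-\varepsilon k}\|u_k\|_{Y_+}\big\|_{\ell^r}^{1/2}\,\big\|2^{\varepsilon k}\|u_k\|_{Y_-}\big\|_{\ell^r}^{1/2}.
\end{equation}
Indeed, the discrete $J$-method \cite[Sections 3.2--3.3]{BL} bounds the left side by the sum of the two $\ell^r$ norms, and shifting the index $k$ balances them.

\textit{The case $p\le q$.} The Lions--Peetre identity \cite{LP} gives
\[
(L^{p_+}_tL^{q_+}_x,L^{p_-}_tL^{q_-}_x)_{1/2,p}=L^p_tL^{q,p}_x\hookrightarrow L^p_tL^q_x.
\]
By \eqref{eq:pm} and \eqref{eq:J} with $r=p$, we get $\|\sum_ku_k\|_{L^p_tL^q_x}\lesssim\|b\|_{\ell^p}$.

\textit{The case $q<p$.} Take $\varepsilon$ so small that $q<p_\pm$. For each $t$, apply \eqref{eq:J} to $(L^{q_+}_x,L^{q_-}_x)_{1/2,q}=L^q_x$. By H\"older's inequality in $t$,
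\[
\Big\|\sum_ku_k\Big\|_{L^p_tL^q_x}\lesssim\prod_\pm\Big\|2^{\mp\varepsilon k}\|u_k(t)\|_{L^{q_\pm}_x}\Big\|_{L^{p_\pm}_t\ell^q_k}^{1/2}.
\]
Since $q<p_\pm$, Minkowski's inequality bounds each $L^{p_\pm}_t\ell^q_k$ norm by the $\ell^q_kL^{p_\pm}_t$ norm. By \eqref{eq:pm}, the product is $O(\|b\|_{\ell^q})$.

In both cases, \eqref{eq:Lorentz} and \eqref{eq:dyadic} give $\Lambda(\nu)\lesssim\|\nu\|_{\ell^{\alpha,\min(p,q)}}$.

\subsection{The lower bound}
Take $\kappa=2d$ in \eqref{eq:cubes}, with the unit subdivision. Let $E_k$ be any translate of $\{|t|\le1,\ |x|\le R_k\}$. Since $|\eta|\lesssim R_k$ on $\Omega_k$, the set $E_k$ is covered by $O(R_k^d)$ $\omega$-tubes for each $\omega$. Hence \eqref{eq:height} holds with $\dim H_k\lesssim R_k^{2d}=2^k$. By Lemma \ref{lem:assemble},
\[
\Lambda(\nu)\gtrsim\Big\|\sum_k\nu_{2^k}R_k^{d-2s}\one_{E_k}\Big\|_{L^p_tL^q_x}.
\]
On a time interval of length $2$, the $k$-th term has $L^q_x$ norm comparable to
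\[
\nu_{2^k}R_k^{d-2s+d/q}=\nu_{2^k}R_k^{2d/\alpha}=b_k.
\]
If the $E_k$ occupy disjoint time intervals, we get $\Lambda(\nu)\gtrsim\|b\|_{\ell^p}$. If they occupy the same time interval and disjoint balls, we get $\Lambda(\nu)\gtrsim\|b\|_{\ell^q}$. In view of \eqref{eq:Lorentz}, Theorem \ref{thm:OAB} follows.

\section{The other exponents}\label{sec:rest}
By Section \ref{subsubsec:known}, only the lower bounds in Theorem \ref{thm:rest} need proof.

\subsection{Idea of the proof}
On the segments in $(i)$ and $(ii)$, extremal examples for all dyadic blocks can be placed over one space-time set, so their contributions add. In $(iii)$, we place single wave packets at separate times.

\subsection{On \texorpdfstring{$(O,B]$, $(O,A]$, and $(O,C)$}{(O,B], (O,A], and (O,C)}}
In each case, we choose $\kappa$ in \eqref{eq:cubes} and a set $E$ independent of $k$, such that \eqref{eq:height} holds with $E_k=E$ and $\dim H_k\lesssim R_k^\kappa=2^k$ for $k\le K$.
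\begin{itemize}
\item On $(O,B]$, take $\kappa=d$, $E=\{|t|\le R_K^{-1},\ |x|\le1\}$, and the unit subdivision. On $E$, we have $|x-2t\eta|\lesssim1$, so $O(1)$ tubes suffice for each $\omega$. Here $(d-2s)/\kappa=1/q$.
\item On $(O,A]$, take $\kappa=d+1$, $E=\{|t|\le1,\ |x|\le1\}$, and the unit subdivision. On $E$, the point $x-2t\eta$ lies within distance $1$ of a segment of length $O(R_k)$. So $O(R_k)$ tubes suffice for each $\omega$. Since $d/q=(d-1)/p$, we have $(d-2s)/\kappa=1/p$.
\item On $(O,C)$, take $\kappa=2$ and $E=[-1,1]\times\{0\}$, and do not subdivide $\Omega_k$. Since $|\eta|\lesssim R_k$, an $\Omega_k$-tube centered on the time axis contains an interval of that axis of length $\gtrsim R_k^{-2}$. So $O(R_k^2)$ tubes suffice. Again $(d-2s)/\kappa=1/p$.
\end{itemize}
In all three cases, a continuous function that is at least $1$ on $E$ has $L^p_tL^q_x$ norm $\gtrsim1$. This uses $p=\infty$ in the first case and $q=\infty$ in the third. Hence Lemma \ref{lem:assemble} gives
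\[
\Lambda(\nu)\gtrsim\sum_k2^{k(d-2s)/\kappa}\nu_{2^k}.
\]
By \eqref{eq:Lorentz}, this proves $(i)$ and $(ii)$.

\subsection{When \texorpdfstring{$q<\infty$ and $\alpha>p$}{q is finite and alpha>p}}
Take $\kappa=1$ in \eqref{eq:cubes}. For $j\ge1$, let $E_j$ be a single $\Omega_j$-tube centered at time $3j$. Lemma \ref{lem:packets} with $n=M=1$ gives an orthonormal system $(f_j)_j$ such that
\[
|U(t)f_j|^2\gtrsim R_j^{d-2s}\one_{E_j}.
\]
The tubes occupy disjoint time intervals, and $\|\one_{E_j}\|_{L^p_tL^q_x}\sim R_j^{-2/p-d/q}=R_j^{-(d-2s)}$. Therefore $\Lambda(\nu)\gtrsim\|\nu\|_{\ell^p}$. This proves $(iii)$ and finishes the proof of Theorem \ref{thm:rest}.

\begin{thebibliography}{99}

\bibitem{BL}
J.~Bergh and J.~L\"ofstr\"om,
\emph{Interpolation Spaces: An Introduction},
Springer-Verlag, Berlin-New York, 1976.

\bibitem{BHLNS}
N.~Bez, Y.~Hong, S.~Lee, S.~Nakamura, and Y.~Sawano,
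\emph{On the Strichartz estimates for orthonormal systems of initial data with regularity},
Adv. Math. \textbf{354} (2019), 106736.

\bibitem{BKS}
N.~Bez, S.~Kinoshita, and S.~Shiraki,
\emph{Boundary Strichartz estimates and pointwise convergence for orthonormal systems},
Trans. London Math. Soc. \textbf{11} (2024), e70002.

\bibitem{BLN}
N.~Bez, S.~Lee, and S.~Nakamura,
\emph{Maximal estimates for the Schr\"odinger equation with orthonormal initial data},
Selecta Math. (N.S.) \textbf{26} (2020), Paper No.~52.

\bibitem{CK}
M.~Christ and A.~Kiselev,
\emph{Maximal functions associated to filtrations},
J. Funct. Anal. \textbf{179} (2001), 409--425.

\bibitem{Cordoba}
A.~C\'ordoba,
\emph{The Kakeya maximal function and the spherical summation multipliers},
Amer. J. Math. \textbf{99} (1977), 1--22.

\bibitem{FLL}
G.~Feng, J.~B.~Lee, and S.~Lee,
\emph{Orthonormal Strichartz estimates over fractal time},
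preprint (2026), arXiv:2610.18042.

\bibitem{Fiorenza}
A.~Fiorenza,
\emph{Duality and reflexivity in grand Lebesgue spaces},
Collect. Math. \textbf{51} (2000), 131--148.

\bibitem{FLLS}
R.~L.~Frank, M.~Lewin, E.~H.~Lieb, and R.~Seiringer,
\emph{Strichartz inequality for orthonormal functions},
J. Eur. Math. Soc. \textbf{16} (2014), 1507--1526.

\bibitem{FS2}
R.~L.~Frank and J.~Sabin,
\emph{The Stein--Tomas inequality in trace ideals},
S\'eminaire Laurent Schwartz, Ann\'ee 2015--2016, Exp. No.~XV.

\bibitem{FS}
R.~L.~Frank and J.~Sabin,
\emph{Restriction theorems for orthonormal functions, Strichartz inequalities, and uniform Sobolev estimates},
Amer. J. Math. \textbf{139} (2017), 1649--1691.

\bibitem{Gong}
Y.~Gong,
\emph{Critical orthonormal Strichartz estimates for Lebesgue spaces},
preprint (2026), arXiv:2611.03527.

\bibitem{GHT}
Y.~Gong, S.~Hadama, and S.~Toyoshima,
\emph{Sharp orthonormal Strichartz estimates for the Schr\"odinger equation in all remaining cases},
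preprint (2026), arXiv:2611.23797.

\bibitem{GLNY}
Z.~Guo, J.~Li, K.~Nakanishi, and L.~Yan,
\emph{On the boundary Strichartz estimates for wave and Schr\"odinger equations},
J. Differential Equations \textbf{265} (2018), 5656--5675.

\bibitem{HT}
S.~Hadama and S.~Toyoshima,
\emph{Endpoint orthonormal Strichartz estimates},
preprint (2026), arXiv:2608.21823.

\bibitem{KT}
M.~Keel and T.~Tao,
\emph{Endpoint Strichartz estimates},
Amer. J. Math. \textbf{120} (1998), 955--980.

\bibitem{Keich}
U.~Keich,
\emph{On $L^p$ bounds for Kakeya's maximal function and the Minkowski dimension in $\R^2$},
Bull. London Math. Soc. \textbf{31} (1999), 213--221.

\bibitem{Lieb}
E.~H.~Lieb,
\emph{An $L^p$ bound for the Riesz and Bessel potentials of orthonormal functions},
J. Funct. Anal. \textbf{51} (1983), 159--165.

\bibitem{LP}
J.-L.~Lions and J.~Peetre,
\emph{Sur une classe d'espaces d'interpolation},
Inst. Hautes \'Etudes Sci. Publ. Math. \textbf{19} (1964), 5--68.

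\end{thebibliography}
\end{document}
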